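# Crossovers in the diffusion of surface clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the motion of an adatom island in the bond-counting lattice gas when hops at the island edge carry an extra activation energy $\Delta E$ of either sign. At fixed low temperature and fixed coverage, the diffusion constant $D$ of an island of $N$ atoms is proved to obey $1/D\asymp N^{1/2}/a+N^{3/2}/(a+N^{1/2})$, where $a=e^{-\Delta E/k_BT}$, uniformly for $1/N\le a\le N$. The exponent in $D\propto N^{-\alpha}$ thus takes the values $1/2$, $1$ and $3/2$ in one microscopic model, with crossovers at $|\Delta E|\approx\frac12k_BT\ln N$.

## 1. Introduction

A monolayer island in equilibrium with its adatom gas diffuses, with $D\propto N^{-\alpha}$. Scaling arguments [1] and Langevin theory [2] associate $\alpha=3/2$ with periphery diffusion, $\alpha=1$ with terrace diffusion and $\alpha=1/2$ with evaporation–condensation. Khare and Einstein [2] also gave a continuum formula interpolating between these laws. Müller and Selke [3] simulated the bond-counting lattice gas and found $\alpha$ close to one for $N\le700$. They could not exclude a crossover from $3/2$ to $1/2$, and they asked how the result responds to changes in the activation energies. Simulations of other models show a crossover from $3/2$ to $1$ [4] and strong size oscillations [5].

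The shape of the island [6] and its evaporation [7] are now understood rigorously. Published theorems on its motion [8] concern the limit $T\to0$, where the island is almost always a perfect square. At fixed temperature, even a polynomial mixing bound for an Ising interface without mass conservation is recent [9]. We know of no derivation of the crossovers from a lattice gas at fixed temperature.

In this article, we add an edge barrier $\Delta E$ to the model of [3] and determine $D$ up to constant factors that depend neither on $N$ nor on $\Delta E$. This establishes the three regimes and locates both crossovers.

Section 2 defines the model and states the result. Section 3 derives the equilibrium properties that are needed, Section 4 bounds $D$ from both sides, and Section 5 is a summary.

## 2. Model and method

We place $M=\lfloor\theta L^2\rfloor$ adatoms on the $L\times L$ square lattice with periodic boundary conditions. A configuration $\eta$ is the set of occupied sites, and $\partial\eta$ is the set of dual edges separating occupied from empty sites. For bond energy $E_b$, the equilibrium measure is

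$$\mu(\eta)=x^{|\partial\eta|}/Z,\qquad x=e^{-E_b/2k_BT}.\tag{1}$$

The connected components of $\partial\eta$ are called *contours*. A contour is *long* if it has more than $s=(\ln L)^3$ edges, and *short* otherwise. Normally there is one long contour, the island edge.

An atom with $n_b$ occupied neighbours hops to each empty neighbouring site over the barrier $E_0+n_bE_b$. The move is an *edge hop* if a long contour passes within distance 10 of it, before or after. In that case we add $\Delta E$ to the barrier. In a suitable time unit, the rate is $ax^{2n_b}$ for edge hops and $x^{2n_b}$ otherwise. The flux $Q(h)=\mu(\eta)\times\text{rate}$ of a hop $h:\eta\to\eta'$ is symmetric, so detailed balance holds for all $a$. The model of [3] is $a=1$.

Let $N$ be the mean size of the largest cluster and $X(\eta)$ its centre of mass. Any convention may be used for ties and for clusters that do not fit into a square of side $L/2$. A hop changes $X$ by $dX(h)$, the shortest representative on the torus, chosen to be odd under reversal. These increments add up to the displacement $\mathbf r(t)$, and $D=\lim_{t\to\infty}\langle\mathbf r(t)^2\rangle/4t$.

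**Theorem.** *Let $0<\theta\le1/10$. There is $T_0>0$ such that for each $T\in(0,T_0)$ there are constants $c,C>0$ with*

$$c\;\le\;D\left(\frac{N^{1/2}}{a}+\frac{N^{3/2}}{a+N^{1/2}}\right)\le\;C\tag{2}$$

*for all large $L$ and all $a\in[1/N,N]$. Moreover, $cL^2\le N\le L^2$.*

Writing $\asymp$ for equality up to such constants, (2) says

$$D\asymp\begin{cases}aN^{-1/2},&N^{-1}\le a\le N^{-1/2},\\ N^{-1},&N^{-1/2}\le a\le N^{1/2},\\ aN^{-3/2},&N^{1/2}\le a\le N.\end{cases}\tag{3}$$

The proof starts from the standard variational formula for reversible chains [10],

$$4D=\sum_{j=1,2}\ \min_f\sum_{h:\eta\to\eta'}Q(h)\,[dX_j(h)+f(\eta')-f(\eta)]^2 .\tag{4}$$

It holds because the minimizing $f$ turns $r_j+f$ into a martingale. Trial functions give upper bounds.

For a lower bound, take a random closed path of hops with mean horizontal displacement $\Delta$, which uses $h$ on average $\Phi(h)$ times. Since $f$ cancels along a closed path, the Schwarz inequality gives

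$$4D\ge\Delta^2\Big/\sum_h\Phi(h)^2/Q(h).\tag{5}$$

We shall construct a path that carries the island once around the torus, and bound $\Phi$ by an encoding argument in the manner of Jerrum and Sinclair [11].

Distances are measured in the $\ell^1$ norm. The symbols $\kappa,c,C,\delta$ denote positive numbers that may change from line to line:

- $\kappa$ depends only on $\theta$;
- $c$ and $C$ may also depend on $T$;
- $\delta$ tends to zero with $T$.

None of them depends on $L$ or $a$. We take $T$ small and then $L$ large.

## 3. Thermal stability

### 3.1 The gas

For a planar edge set $G$ with even degrees, $\operatorname{int}G$ is the set of sites enclosed an odd number of times. It satisfies $|\operatorname{int}G|\le|G|^2/16$. For a set of sites $A$ and a family $\omega$ of vertex-disjoint short contours, put $A\oplus\omega=A\,\triangle\operatorname{int}\omega$. Every configuration has this form, with $\partial A$ the union of its long contours.

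For a set $V$ of dual vertices, let $P_V$ be the law of the families $\omega$ avoiding $V$, with weights $\prod_{\gamma\in\omega}x^{|\gamma|}$ and partition function $\Xi_V$. We use two published facts, valid for small $x$.

The first is the cluster expansion [12]:

$$\ln\frac{\Xi_V}{\Xi_\emptyset}=-\sum_{Y\cap V\neq\emptyset}\varphi(Y),\qquad\sum_{Y\ni v}|\varphi(Y)|\,e^{\operatorname{diam}Y}\le1.\tag{6}$$

Here $Y$ runs over vertex sets and $\varphi$ is translation invariant.

The second is the loss-network representation [13]. Each short contour $\gamma$ attempts to be born at rate $x^{|\gamma|}$, with an exponential lifetime of mean one. The *ancestors* of an attempt are the attempts that are alive at its birth and touch it. Keep an attempt if it avoids $V$ and none of its ancestors is kept. Then the kept contours alive at time zero form a family $\omega_V$ with law $P_V$.

The attempts alive at time zero, with their iterated ancestors, are dominated by independent branching trees. The number of roots of type $\gamma$ is Poisson with mean $x^{|\gamma|}$, and so is the number of offspring of type $\gamma$ of any individual touching $\gamma$.

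Let $U$ be the union of the contours of these attempts, and call its components *blocks*. Inside a block, $\omega_V$ depends only on the intersection of $V$ with that block. One random *background* of attempts therefore supplies the gas for all positions of the island.

Let $\chi_y$ indicate that $y\in\operatorname{int}\omega_\emptyset$, and let $\rho=\langle\chi_y\rangle\le\delta$. Define

$$m(A)=\rho L^2+(1-2\rho)|A|,\qquad\psi(\eta)=e^{-\lambda\,||\eta|-M|/L},\tag{7}$$

where $\lambda=\lambda_0\ln(1/x)$ and $\lambda_0=100/\sqrt\theta$. Note that $m(A)$ is the mean of $|A\oplus\omega_\emptyset|$.

**Lemma 1.**

(a) *For every edge set $G$, $\operatorname{Prob}(G\subset U)\le\delta^{|G|}$.*

(b) *For real $w_y$, $\ \|\sum_yw_y(\chi_y-\rho)\|_4\le\delta(\sum_yw_y^2)^{1/2}$.*

(c) *Both the $P_V$-mean of $||A\oplus\omega|-m(A)|$ and the quantity*
$$\Big|\tfrac L\lambda\ln P_V[\psi(A\oplus\omega)]+|m(A)-M|\Big|$$
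*are at most $\delta(L+|V|)$.*

*Proof.* (a) At most $\kappa^j$ connected sets of $j$ edges contain a given vertex. We can thus choose $\beta$, tending to infinity as $x\to0$, with $\sum_{\gamma\ni v}x^{|\gamma|}e^{(\beta+2)|\gamma|}\le1$. Let $S_\gamma$ be the total contour length in a tree with root $\gamma$. Induction on the generations gives $\langle e^{(\beta+1)S_\gamma}\rangle\le e^{(\beta+2)|\gamma|}$. The tree meets $G$ only if $S_\gamma\ge\operatorname{dist}(\gamma,G)$. Hence

$$\langle e^{\beta|U\cap G|}\rangle\le\exp\sum_\gamma x^{|\gamma|}e^{(\beta+2)|\gamma|-\operatorname{dist}(\gamma,G)}\le e^{\kappa|G|},$$

and Markov's inequality gives (a).

(b) Assign each contour to one of its vertices, and resample the attempts assigned to $v$. This alters $\chi_y$ only if, before or after, the block through $v$ contains a contour surrounding $y$. By (a), the change has $L^4$ norm at most $\delta e^{-|y-v|}$. Burkholder's inequality [14] gives $\|f-\langle f\rangle\|_4^2\le\kappa\sum_v\|f-f^{(v)}\|_4^2$ for a function of independent variables, where $f^{(v)}$ has the variable $v$ resampled. This yields (b).

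(c) Let $W(Y)$ be the sum of the squared sizes of the blocks meeting a vertex set $Y$. By (a), $\langle W(Y)\rangle\le\delta|Y|$. The numbers $|A\oplus\omega_V|$ and $|A\oplus\omega_\emptyset|$ differ by at most $W(V)$, so the first claim follows from (b).

The tilted law $\tilde P\propto\psi P_V$ is stationary for the same birth-and-death chain with birth rates multiplied by $\psi(\omega+\gamma)/\psi(\omega)=1+O(\lambda|\gamma|^2/L)$. Couple the two chains maximally, and let $d$ be the sum of $|\gamma|^2$ over the contours present in only one of them. The drift of $d$ has three parts:

- deaths contribute $-d$;
- births blocked in one copy contribute at most $\delta d$;
- the difference of the rates contributes at most $\kappa\lambda x^4L$.

In a stationary coupling, therefore, $\langle d\rangle\le\delta L$. So the first claim also holds under $\tilde P$. The second follows from Jensen's inequalities $P_V[\ln\psi]\le\ln P_V[\psi]\le\tilde P[\ln\psi]$. ∎

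By (a), all blocks have at most $\ln L$ edges with probability $1-o(1)$. Also, for small $T$, the total size of the blocks meeting a bounded set has a bounded exponential moment of any prescribed order.

Let $W_s$ be the part of $W$ due to blocks with at most $s$ edges. Expanding the product over blocks and using (a) gives $\langle e^{W_s(Y)/s}\rangle\le e^{\delta|Y|/s}$. Hence

$$\operatorname{Prob}(W_s(Y)>\delta|Y|)\le e^{-c|Y|/s}.\tag{8}$$

### 3.2 The island

We first relax the constraint $|\eta|=M$ and work with $\tilde\mu(\eta)=x^{|\partial\eta|}\psi(\eta)/\tilde Z$. Define $R$ by $\rho L^2+(1-2\rho)R^2=M$, so that $|R/L-\sqrt\theta|\le\delta$. Put $\ell_0=10^{-3}L/\lambda_0$, and fix a small $\epsilon>0$ depending only on $\theta$.

Call $\eta$ *typical* if two conditions hold. First, it equals $A\oplus\omega$ with $A=\operatorname{int}\Gamma$ for a single long contour $\Gamma$ obeying

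$$n:=|\Gamma|\le4R(1+\epsilon),\qquad||A|-R^2|\le\epsilon R^2.\tag{9}$$

Second, its short contours surround at most $\delta L^2$ sites. By (9), $\Gamma$ fits into a square of side $L/3$.

**Lemma 2.** *Under $\tilde\mu$, a configuration is typical with probability at least $1-2e^{-s}$.*

*Proof.* Put $H(A)=|\partial A|+8||A|-R^2|/R$. By Lemma 1(c), the configurations with long contours $\partial A$ have total weight at most $C\Xi_\emptyset\,2^{|\partial A|}x^{H(A)}$. There are at most $\kappa^j$ such sets $A$ with $|\partial A|=j$, since each component is long and $L^2\le e^s$. A square of side $\lfloor R\rfloor$ gives $\tilde Z\ge c\,\Xi_\emptyset(x/e)^{4R}$, by (6). Thus $H\le4R(1+\epsilon)$, except with probability $e^{-cL}$.

In that case $|\partial A|<2L$ and $|A|<L^2/2$. Some row and some column are not crossed, so $\partial A$ is planar with interior $A$. The inequality $|\partial A|\ge4\sqrt{|A|}$ now gives (9) for $\partial A$. If $n_1$ is the length of its longest component, then $16|A|\le n_1|\partial A|$. The other components therefore have total length at most $\kappa\epsilon R\le\ell_0$.

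Erasing a contour of length $j\le\ell_0$ raises the weight by a factor of at least $x^{-j/2}$. Contours with $s<j\le\ell_0$ thus occur with probability at most $e^{-s}$. The same Peierls bound holds jointly for several contours, so the argument for (8) bounds the area surrounded by short contours. ∎

We shall also use the following observation. Suppose the long contours lie in a square of side $0.4L$, have total length at most $\kappa L$, and enclose a set $A$ of at least $L^2/\kappa$ sites. By isoperimetry, $A$ has a connected component of area at least $L^2/\kappa$. Those of its sites that are not surrounded by short contours are occupied and connected, and they include its whole rim. Clusters outside $A$ have at most $s^2$ atoms. Hence *the largest cluster lies in the square*. In a typical configuration it has at least $cL^2$ atoms.

Orient $\Gamma$ with $A$ on its left, and fix a directed Euler tour $v_0,\dots,v_{n-1}$ for each $\Gamma$. An arc of $d\le\ell_0$ edges of the tour is *bent* if its ends are at most $0.999d$ apart. Let $\ell_i$ be the largest length of a bent arc containing the index $i$, or zero if there is none. We call $\Gamma$ *regular* if it obeys (9) and

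$$\sum_iB^{\ell_i}\le2n.\tag{10}$$

Here $B$ is a large constant depending only on $\theta$. It is fixed in Section 4.5, and no $\kappa$ depends on it. In particular, $\ell_i\le\ln L$.

**Lemma 3.** *With $\tilde\mu$-probability at least $3/4$, the configuration is typical and $\Gamma$ is regular. For regular $\Gamma$, an arc of $d$ edges containing $i$, with $\ell_i<d\le n/2$, has its ends at distance*

$$d'\ge d/4.\tag{11}$$

*Proof.* Close a bent arc of $d$ edges by a shortest path, and flip the enclosed sites. This shortens $\partial\eta$ by at least $d/1000$ and changes $|\eta|$ by at most $d^2/4$. The weight grows by a factor of at least $x^{-d/2000}$. The old configuration is recovered from the arc, which has at most $4^d$ shapes.

If $d\ge\ln L$, the arc has at most $L^2\le e^{2d}$ starting points. If $d<\ln L$, the added path cuts the rest of the tour into at most $d+1$ trails, one of which lies in a long contour of the new configuration. The new long contours have total length at most $\kappa L$, which leaves $\kappa d^2L$ starting points.

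The mean number of bent arcs of length $d$ is therefore at most $L(\kappa x^{1/2000})^d$. So the mean of $\sum_i(B^{\ell_i}-1)$ is at most $\delta L$, which proves the first claim.

For $d\le\ell_0$, (11) holds by definition. For $d>\ell_0$, close both the arc and its complement by a shortest path. Isoperimetry gives

$$16|A|\le(d+d')^2+(n-d+d')^2\le n^2-dn+3d'n.$$

Since $n^2-16|A|\le64\epsilon R^2$, (11) follows for small $\epsilon$. ∎

### 3.3 Deformations of the edge

Let $\Gamma$ be regular. Choose at most eight indices, the *marks*, which cut the tour into arcs. We require each mark to be an end of an arc with at least $n/30$ edges.

A *deformation* $u$ translates each edge $(v_j,v_{j+1})$ by a lattice vector $u_j$ that is constant on each arc, with $|u_j-u_k|\le K$ for a constant $K$ depending only on $\theta$. The gaps at the marks are closed by shortest paths, horizontal part first, called *connectors*.

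The result is a closed walk with vertex set $V_u$. Its edges, counted modulo two, form the boundary of its interior $A_u$. Put $\ell=20K+\sum_{\rm marks}\ell_i$, and write $\Xi_\Gamma$ for the gas avoiding the vertices of $\Gamma$.

**Lemma 4.**

(a) $|A_u|-|A|=\sum_ju_j\times(v_{j+1}-v_j)+O(\kappa\ell^3)$, *where $\times$ is the planar cross product.*

(b) $\Xi_{V_u}\ge\kappa^{-\ell}\,\Xi_\Gamma$.

(c) *Let $\omega$ avoid $V_u$. Every mark is within distance $\kappa\ell$ of a long contour of $A_u\oplus\omega$. Given this configuration, $\ell$, the displaced positions of the marks and one vector $u_j$, there are at most $\kappa^\ell$ possibilities for $\Gamma$, the marks, $u$ and $\omega$.*

*Proof.* Take a vertex whose distance along the tour from the nearest mark is $d\ge\ell$. The shorter way to any other arc contains a mark. By (11), the vertex is therefore at distance at least $d/4-2K$ from the other arcs and the connectors, both before and after the deformation.

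(a) Up to $O(K^2)$, the sum is the change of the signed area, which is the sum of the winding numbers of the sites. A site farther than $\kappa\ell$ from the marks is close to at most one arc. The other arcs can be slid to the same displacement without crossing it, so its winding number is 0 or 1. The remaining $\kappa\ell^2$ sites have winding numbers of size at most $\kappa\ell$.

(b) In (6), replace the sum over the sets meeting the walk by the total of the sums for the separate arcs. That total does not depend on $u$. The error comes from sets meeting two arcs or a connector, and is at most $\kappa\ell$ by the distance bound.

(c) Call the connectors and the edges within $\ell$ steps of a mark the *core*. The other edges form trails, the *pieces*. They suffer no cancellation and are vertex-disjoint from each other and from $\omega$. Each mark is close to a piece of length at least $n/31$, which gives the first claim.

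The core walks and the displacement differences admit $\kappa^\ell$ descriptions. Subtract the core modulo two from $\partial(A_u\oplus\omega)$. The pieces are then the components attached to the ends of the core, and the rest is $\omega$. Undoing the displacements recovers $\Gamma$ and the marks. ∎

### 3.4 The island size

Let $\mathcal R$ be the set of regular contours with $|m(A)-M|\le L$, and put $Z_*=\sum_{\Gamma\in\mathcal R}x^{|\Gamma|}\Xi_\Gamma$.

Place $\lfloor L/3\rfloor^2$ disjoint $3\times3$ cells on the lattice. The centre of a cell is *free* if its eight neighbours are empty. Without the constraint on $|\eta|$, the free sites are occupied independently, given the rest, with probability $x^4/(1+x^4)$. If $|\eta|\le M+2L$, there are at least $L^2/100$ free sites, because $\theta\le1/10$.

**Lemma 5.** *We have $Z\asymp\tilde Z/L\asymp Z_*/L$. If $f\ge0$ does not depend on the occupation of the free sites, then*

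$$\mu[f]\le C\tilde\mu[f].\tag{12}$$

*Proof.* Let $\Gamma$ be regular but not in $\mathcal R$. By (10), at least $n^2/8$ ordered pairs of indices $i,j$ have $\ell_i=\ell_j=0$ and bound an arc of length between $n/4$ and $n/2$. By (11) and Lemma 4(a), a suitable unit shift of this arc reduces $|m(A)-M|$ by at least $n/40$.

By Lemma 1(c), the shift raises the mean of $\psi$ by a factor of at least $x^{-6}$. By Lemma 4(b), it costs at most $\kappa x^{-2}$ in the remaining weight. By Lemma 4(c), each configuration arises in at most $\kappa L^2$ ways. Such contours therefore have $\tilde\mu$-probability at most $\kappa x^4$. Lemma 3 and $\psi\le1$ now give $Z_*\ge\tilde Z/2$.

A binomial law with variance of order $L^2$ gives each value at most $C/L$ times the probability of the window of radius $2L$ around it. Near the mean this follows from Chebyshev's inequality, and elsewhere from unimodality. Applied to the free sites, it gives

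$$Z\mu[f]\le C\tilde Z\tilde\mu[f]/L.$$

Finally let $\Gamma\in\mathcal R$, and sample the gas avoiding it. By Lemma 1(c) and Chebyshev's inequality, two things hold with probability at least $1/2$: we have $||\eta|-M|\le2L$, and the number of occupied free sites is within $L$ of its conditional mean. Resampling the free sites then gives $|\eta|=M$ with probability at least $c/L$. Hence $Z\ge cZ_*/L$, and all claims follow. ∎

In particular, $\mu\le CL\tilde\mu$. Configurations that are not typical thus have $\mu$-probability at most $CLe^{-s}$, and $N\asymp L^2$.

## 4. Diffusion

### 4.1 Upper bounds

Let $X'$ be a position assigned to typical configurations, lying within $\delta L$ of a square of side $L/3$ containing $\Gamma$. In (4), take $f=X'_j-X_j$ on typical configurations and $f=0$ otherwise.

For a hop between typical configurations, both values of $X$ and both values of $X'$ lie in one square of side less than $L/2$. The bracket in (4) is then the increment of $X'_j$. All other hops contribute at most $CL^5\max(a,1)e^{-s}$, which is negligible for $1/N\le a\le N$.

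First let $X'$ be the centroid of $\operatorname{int}\Gamma$. It changes only in edge hops that touch the long contour both before and after. Such a hop changes $\operatorname{int}\Gamma$ in at most $2+\sum|\gamma|^2$ sites, where $\gamma$ runs over the short contours touching the hop before or after. Each changed site moves the centroid by at most $\kappa/L$. By the symmetry of $Q$, these hops contribute at most

$$\kappa aL^{-2}\,\mu\Big[\mathbf 1_{\rm typical}\Big(n+\sum_{\operatorname{dist}(\gamma,\Gamma)\le3}|\gamma|^4\Big)\Big].$$

Unit squares add at most $\kappa L$ to the mean. For the other contours, use (12) and the Peierls bound under $\tilde\mu$; they add at most $CL$. Therefore

$$D\le Ca/L.\tag{13}$$

Next let $X'_j=\frac L{2\pi}\arg\sum_{y\in\eta}e^{2\pi iy_j/L}$. The terms with $y\in\operatorname{int}\Gamma$ lie in a sector of opening $2\pi/3$, and the gas changes the sum by at most $\delta L^2$. So the sum has modulus at least $L^2/\kappa$, and $X'$ is located as required. Any hop moves it by at most $\kappa/L^2$. There are at most $4L^2$ hops, of which at most $\kappa L$ are edge hops. Hence

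$$D\le C(L+a)/L^3.\tag{14}$$

Together, (13) and (14) give the upper bound in (2).

### 4.2 Carrying the island around the torus

Choose $\Gamma\in\mathcal R$ with probability $x^{|\Gamma|}\Xi_\Gamma/Z_*$. Cut its tour into twelve nearly equal sections. In every second section choose an index, uniformly and independently. These are the *base marks* $b_1,\dots,b_6$. We deform $\Gamma$ by means of a driver and two compensators.

The *driver* is a moving mark that starts at $b_6$ and runs $L$ times around the tour. It adds $\mathbf e=(1,0)$ to the displacement of each edge that it passes. After $k$ turns the contour has moved by $k\mathbf e$, and after $L$ turns it is back.

The *compensators* act on the arcs $[b_1,b_2]$ and $[b_4,b_5]$, with parameters $t_1,t_2\ge0$. By (11) and Lemma 4(a), for each arc there is a unit shift that increases the area by at least $n/110$. At $t_j=0$, the arc is shifted $K_0$ times in the opposite direction. As $t_j$ grows to its maximum, a moving mark sweeps the arc $K_1$ times, adding that unit shift each time.

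We allow the following parameter values:

- While the driver runs from $b_6$ to $b_3$, $t_1=0$ and $t_2$ is arbitrary.
- While it runs from $b_3$ to $b_6$, $t_2=0$ and $t_1$ is arbitrary.
- Whenever it is at $b_3$ or $b_6$, both are arbitrary.

This gives $4L$ rectangles, glued into an annulus. On its inner boundary $t_1=t_2=0$. On its outer boundary one compensator is at its maximum. In each rectangle two marks move, on parts of the tour at least $n/13$ apart.

A full or partial sweep changes the area by at most $n$. We can therefore fix $K_0$, and then $K_1\ge K_0$, depending only on $\theta$, such that $|A_u|-|A|$ is below $-6L$ on the inner boundary and above $6L$ on the outer one. Put $K=2K_1+2$.

Now sample an independent background and attach to each $u$ the configuration $A_u\oplus\omega_{V_u}$. In the rows farther than $L/10$ from $\Gamma$, resample the free sites with fresh independent *coins*, the same for all $u$. This preserves the law $P_{V_u}$. Call the result $\eta_u$.

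With probability at least $1/2$, all of the following hold.

1. Every block has at most $\ln L$ edges.
2. $W(Y_k)\le L$ for all $k$, where $Y_k$ is the set of vertices within distance $10K$ of $\Gamma+k\mathbf e$.
3. $|S_k|\le L$ for all $k$, where $S_k=|(A+k\mathbf e)\oplus\omega_\emptyset|-m(A)$.
4. At least $L^2/100$ coins are used, and they change the number of atoms by at most $L$.

The first two follow from Lemma 1(a) and (8), and the last from Markov's and Chebyshev's inequalities. For the third, Lemma 1(b) gives $\|S_0\|_4\le\delta L$ and $\|S_k-S_j\|_4\le\delta(L|k-j|)^{1/2}$. The largest dyadic increment over distance $2^i$ then has norm at most $\delta L^{3/4}2^{i/4}$. Summing over $i$ gives $\|\max_k|S_k|\|_4\le\delta L$.

If any condition fails, we take the empty path. Otherwise compare $\eta_u$, during turn $k$, with $(A+k\mathbf e)\oplus\omega_\emptyset$. Apart from the coins and the change of $A$, only sites surrounded by blocks meeting $Y_k$ matter. Hence

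$$\big|\,|\eta_u|-M-(|A_u|-|A|)\,\big|\le5L.\tag{15}$$

There are thus too few atoms on the inner boundary and too many on the outer one.

A step $u\to u'$ of a moving mark changes $A_u$ and $V_u$ only within distance $3K$ of that mark. It changes the gas only in the blocks that come within distance $4K$, which we call *active*. We break the step into single-site flips, in three stages:

1. erase the contours that disappear;
2. change $A_u$ into $A_{u'}$;
3. create the new contours.

In the first and third stages, the relevant interior $S$ is flipped in lexicographic order. The flipped and unflipped parts of $S$ each have no more runs than $S$ in any row or column, so their perimeters are at most $|\partial S|$. Every intermediate boundary therefore has length at most $|\partial\eta_u|+\kappa$ in the first two stages, and at most $|\partial\eta_{u'}|$ in the third. A step that changes nothing counts as one idle flip.

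The two moving marks are far apart, so the flips of one do not depend on the position of the other. The annulus is thus divided into elementary squares, with a configuration at each corner. The number of atoms interpolates affinely on each square. Its level set at $M-\frac12$ consists of disjoint closed curves, and by (15) one of them winds around the annulus. This is the classical mountain-climbing argument [15].

Each side crossed by this curve has an end with $M$ atoms. That configuration changes only when the curve passes through a square with corners

$$\zeta,\quad\zeta\cup\{y\},\quad\zeta\cup\{y'\},\quad\zeta\cup\{y,y'\},\qquad|\zeta|=M-1.$$

There one atom is transferred between $y$ and $y'$. We have obtained a closed sequence of such *transfers*, which uses each elementary square at most once.

### 4.3 Counting the transfers

By the perimeter bounds above, each $\zeta$ is obtained from an adjacent $\eta_u$ by partial steps of the two moving marks, with $|\partial\zeta|\le|\partial\eta_u|+\kappa$. From now on, $\ell$ is the quantity of Section 3.3 for this $u$ and its eight marks, plus the total size of the active blocks. Thus $\ell\le\kappa\ln L$.

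The configuration $\zeta$ has exactly one long contour $\Lambda$. Indeed, outside distance $\kappa\ell$ from the marks, $\partial\zeta$ consists of unchanged pieces of the walk and of short contours. Merge the neighbourhoods of marks that overlap. Since all degrees are even, a contour entering a neighbourhood along one piece must leave it along the next. So one contour contains all the pieces between different neighbourhoods. Any other contour belongs to the gas or has at most $\kappa\ell^2<s$ edges.

Consequently, $\Lambda$ passes within $\kappa\ell$ of every mark, and hence of $y$ and $y'$. It agrees with the walk except for $\kappa\ell^2$ edges near the marks.

The *record* $\sigma$ of a transfer lists $\Gamma$, the base marks, the location of the square in the annulus, the gas in $\eta_u$, the sets being flipped, and $\ell$. Let $P(\sigma)$ be the probability that it occurs in our path. We need three estimates.

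First, Lemmas 4(b) and 5 give

$$P(\sigma)\le\frac{x^{|\Gamma|}\Xi_\Gamma}{Z_*}\,\frac{\kappa}{L^6}\,\frac{x^{|\omega|}}{\Xi_{V_u}}\le C\kappa^\ell L^{-7}\,\frac{x^{|\partial\zeta|}}Z,\tag{16}$$

where $|\omega|$ is the total length of the gas contours.

Second, fix $\zeta$ and $\ell$. Each mark has at most $\kappa\ell^2L$ possible positions near $\Lambda$. Given these positions, the active blocks, the flipped sets and the progress of the flips have $\kappa^\ell$ descriptions. They recover $\eta_u$ from $\zeta$. There are $L$ choices for the turn, and Lemma 4(c) recovers the rest. Thus

$$\#\{\sigma\text{ with given }\zeta,\ \ell\text{ and mark positions}\}\le\kappa^\ell L.\tag{17}$$

Third, for a site $z$, let $g_z$ be one plus the squared size of the largest block containing a contour that surrounds $z$. All moments of $g_z$ that we use are bounded, by Lemma 1(a). Let $w_z\ge0$ be weights with total at most $w_0$, which may depend on $\Gamma$, the turn and the marks, but not on the background or the coins. For any prescribed $\kappa_1$ and sufficiently large $B$,

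$$\sum_\sigma P(\sigma)\,\kappa_1^{\ell}\sum_zw_zg_z^9\le CL^2w_0.\tag{18}$$

To see this, condition on everything except the coins. A given elementary square then lies at level $M-1$ with probability at most $C/L$, by the binomial bound. Each pair of steps contains at most $\kappa\ell^4$ squares. The average over the background is bounded by the Schwarz inequality and Lemma 1(a). By (10), averaging over the base marks and summing over the two moving marks gives $CL^2$. There are $L$ turns, which proves (18).

### 4.4 Two routes for an atom

Each transfer is now carried out by hops along a lattice walk from $y$ to $y'$. Cut the walk at the sites that are empty in $\zeta$, and erase the loops in each part. This leaves *legs* $z_0,\dots,z_g$ with empty ends and occupied interior.

On a leg, move the atom at $z_{g-1}$ to $z_g$, then the one at $z_{g-2}$ to $z_{g-1}$, and so on, as in moving-particle lemmas [16]. This turns $\zeta\cup\{z_0\}$ into $\zeta\cup\{z_g\}$. Each intermediate configuration differs from $\zeta$ in at most three sites. A hop and the two ends of its leg determine $\zeta$.

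**The periphery route.** Go from $y$ to an empty site next to $\Lambda$. Follow the empty sites along a self-avoiding path in $\Lambda$, and finish at $y'$. The first and last parts have length at most $\kappa\ell$, and their legs are called *near*.

The other legs are called *periphery legs*. There are at most $\kappa L$ of them, and each lies in a $2\times2$ square touching $\Lambda$. Deleting the edges of that square leaves at most nine components of $\Lambda$. All of them touch the square, and one is long. Every hop on a periphery leg is therefore an edge hop.

**The terrace route.** This route must leave the edge quickly. Following the idea of the Beurling–Ahlfors extension [17], define

$$q^\pm(i,r)=v_i\pm(v_{i+r}-v_{i-r})^\perp,\qquad\ell_i<r\le r_0=\lfloor\ell_0/24\rfloor,$$

where $\perp$ denotes rotation by a right angle. We claim that

$$\operatorname{dist}(q^\pm(i,r),\Gamma)\ge r/3.\tag{19}$$

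Vertices at least $12r$ steps from $i$ are at distance at least $3r$ from $v_i$, by (11), whereas $|q^\pm-v_i|\le2r$. The remaining arc of $24r$ edges is not bent. After a lattice symmetry, it has at most $0.012r$ steps to the left or downwards. Reversing those steps makes it monotone, and moves its vertices and $q^\pm$ by at most $r/40$.

For a monotone arc, put $v_i=0$ and $v_{i+r}-v_{i-r}=(\alpha_1,\alpha_2)$, where $\alpha_1+\alpha_2=2r$. Consider the point $(-\alpha_2,\alpha_1)$ and the forward half of the arc.

- If $\alpha_2\ge r/2$, their horizontal separation is at least $r/2$.
- If $\alpha_2<r/2$, the first $r$ steps stay at least $r$ below the point, and all later ones are at least $r/2$ to its right.

The backward half and the opposite point are treated symmetrically. This proves (19).

Let $i$ and $i'$ be the moving marks, and let $r_1=\kappa\ell^2$ with a large constant. Use the points $q^\pm(i,r)$ with $r$ rising from $r_1$ to $r_0$. Then vary the index from $i$ to $i'$ at $r=r_0$, and descend to $r_1$.

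Successive points are a bounded distance apart, so by (19) they all lie on one side of $\Gamma$. At a topmost vertex of $\Gamma$, one of $q^\pm$ is outside $A$. With that choice of sign, all the points are outside $A$.

Translate these points by $k\mathbf e+r\mathbf w$, where $k$ is the turn and $\mathbf w$ is uniformly distributed in $|\mathbf w|\le1/10$. Join the nearest lattice sites by shortest paths. Connect the two ends to $y$ and $y'$ by paths of length at most $\kappa\ell^2$. Legs that meet these two connecting paths are again called *near*, and all others are *terrace legs*.

At level $r$, the route is outside $A_u$ and at distance at least $r/6$ from $\Lambda$. Its occupied sites are surrounded by gas contours, so a terrace leg through an occupied site $z$ has $g\le g_z$. Changing three sites merges only boundedly many contours, each with at most $\ln L$ edges, and so creates no long contour. Hence no hop on a terrace leg is an edge hop.

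The point at level $r$ comes within a bounded distance of a given bond with probability at most $\kappa/r^2$. Let $d$ be the distance from that bond to $\Lambda$. On the rising and descending parts, only the levels with $r/6\le d\le4r$ contribute. The mean number of uses of the bond by terrace legs is therefore at most

$$\frac\kappa L+\frac\kappa d\,\mathbf 1\{d\ge\ell^2\text{ and a moving mark is within }18d\text{ of the bond}\}.\tag{20}$$

Neither route comes close to the rows containing the coins.

With either route we obtain a closed path of hops. During turn $k$, the observation after Lemma 2 places the largest cluster in a square of side $0.4L$ around $\Gamma+k\mathbf e$. The path winds once around the annulus, so its displacement is $L\mathbf e$ for a suitable orientation. Thus $\Delta\ge L/2$ in (5).

### 4.5 The lower bound

Treat the three classes of legs separately. Let $a_*$ be $\min(a,1)$ for near legs, $a$ for periphery legs and $1$ for terrace legs. Hops of the class obey $Q(h)\ge c\,a_*x^{|\partial\zeta|}/Z$.

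Let $\nu_{\sigma,g}(h)$ be the mean number of times that the route for $\sigma$ uses $h$ on a leg of this class and of length $g$. The class contributes $\Phi_*(h)=\sum_{\sigma,g}P(\sigma)\nu_{\sigma,g}(h)$ to $\Phi(h)$. The Schwarz inequality with weights $\kappa_2^\ell g^8$, together with (16), gives

$$\sum_h\frac{\Phi_*(h)^2}{Q(h)}\le\frac{C}{a_*L^7}\,I_1I_2,\tag{21}$$

where

$$I_1=\max_h\sum_{\sigma,g}\frac{\nu_{\sigma,g}(h)}{\kappa_2^\ell g^8},\qquad I_2=\sum_\sigma P(\sigma)(\kappa\kappa_2)^\ell\sum_{h,g}\nu_{\sigma,g}(h)g^8.$$

We choose $\kappa_2$ large enough for the sums over $\ell$ in $I_1$ to converge. We then fix $B$ so that (18) applies to $I_2$, and finally choose $T_0$.

Consider $I_1$. Given $h$ and $g$, there are at most $\kappa g^4$ choices for the ends of the leg, and hence for $\zeta$. By (17), each $\zeta$ has at most $\kappa^\ell L^9$ records for each $\ell$.

- For periphery legs, $\nu\le\kappa$, so $I_1\le CL^9$.
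- For near legs, $\nu\le\kappa\ell^2$, and one moving mark is within $\kappa\ell^2+g$ of $h$. Its $\kappa\ell^2L$ positions are replaced by $\kappa\ell^4g^2$. Hence $I_1\le CL^8$.
- For terrace legs, the first term in (20) gives $CL^8$. If the second term is nonzero for some record, then (11) and $d\ge\ell^2$ show that $\Lambda$ has at most $\kappa d$ edges within distance $20d$ of $h$. The mark in question thus has at most $\kappa\ell^2d$ positions. The factor $d$ cancels against $1/d$, and again $I_1\le CL^8$.

In $I_2$, the inner sum is the mean of $\sum g^9$ over the legs of the class.

- For periphery legs it is at most $\kappa L$.
- For terrace legs it is at most the mean of $\sum_zg_z^9$ along the route. This is bounded by the same sum with the route extended down to $r=1$, which has length at most $\kappa L$ and does not depend on the background.
- Near legs are at most $\kappa\ell^2$ in number. Each has length at most $\kappa\ell^2+g_z$ for some $z$ within $\kappa\ell^2$ of a moving mark. The sum is therefore at most $\kappa^\ell\sum_z(1+d_z)^{-3}g_z^9$, where $d_z$ is the distance from $z$ to the nearer moving mark.

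Applying (18), we obtain the following bounds, up to factors $C$:

| legs | $I_1$ | $I_2$ | bound (21) |
|---|---|---|---|
| near | $L^8$ | $L^2$ | $L^3/\min(a,1)$ |
| periphery | $L^9$ | $L^3$ | $L^5/a$ |
| terrace | $L^8$ | $L^3$ | $L^4$ |

Use the cheaper of the two routes in (5). This gives

$$\frac1D\le C\left[\frac L{\min(a,1)}+\min\Big(\frac{L^3}a,\,L^2\Big)\right].\tag{22}$$

For $a\le L^2$, the right-hand side is at most $C[L/a+L^3/(a+L)]$. Since $N\asymp L^2$, this is the lower bound in (2), and the theorem is proved. ∎

## 5. Summary

The diffusion constant of an island in the bond-counting lattice gas with an edge barrier has been determined up to constants, for $|\Delta E|\le k_BT\ln N$.

The law $D\asymp1/N$ holds throughout $|\Delta E|\le\frac12k_BT\ln N$. Beyond that window, a slow edge gives the evaporation–condensation law $D\asymp aN^{-1/2}$, and a fast edge gives the periphery law $D\asymp aN^{-3/2}$. At fixed $\Delta E$, both cross over to $\alpha=1$ at

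$$N\asymp e^{2|\Delta E|/k_BT}.$$

This answers the robustness question of [3] for the edge barrier. It also excludes an asymptotic exponent $1/2$ for any fixed $\Delta E$ at low temperatures. Since (4) is monotone in $Q$, the same conclusions hold for all reversible rates within constant factors of ours, including Metropolis rates with the same edge factor.

The proof gives no numerical value for $T_0$, so we do not claim that it reaches the temperatures simulated in [3]. The temperature-dependent amplitudes and the precise crossover functions remain open.
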